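# Homogeneous shears in five dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

A shear, or quasi-translation, is a polynomial map $x+H(x)$ whose inverse is $x-H(x)$. We prove that every homogeneous shear of $\mathbb C^5$ has a linear invariant. This settles the case left open by the 1876 work of Gordan and Noether; the statement was known to be true in lower dimensions and false in higher ones. We then reduce the homogeneous shears of $\mathbb C^5$ to three normal forms. As a consequence we classify all shears of $\mathbb C^4$, of any degree, and show that they are stably tame.

**AMS classification scheme numbers:** 14R10, 14R20, 14N05, 37F10

## 1 Introduction

Among nonlinear volume preserving maps, the simplest are those whose orbits move along straight lines at constant speed. Such shears serve as building blocks for more complicated maps. Moser [1] showed that a quadratic symplectic map is an affine map composed with a shear. Lomelí and Meiss [2] extended this to quadratic volume preserving maps with quadratic inverse. Their starting point is that the derivative of the nonlinear term is nilpotent, and from this they found all quadratic shears of three space.

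Shears of arbitrary degree are much older. They are the main tool in the work of Gordan and Noether [3] on forms with vanishing Hessian; see [4] for a modern account. They also bear on the dependence problem, which asks whether a homogeneous map with nilpotent Jacobian matrix has linearly dependent components. For a shear, a linear relation among the components of $H$ is the same as a linear invariant.

Gordan and Noether showed that a homogeneous shear of $\mathbb C^n$ has a linear invariant when $n\le4$. De Bondt [5] constructed examples without one for every $n\ge6$. One dimension remains, and it is listed as unsolved in [6]:

**Problem 1.1** *Does every homogeneous shear of $\mathbb C^5$ have a nonzero linear invariant?*

It is known that the image of $H$ in a counterexample would be, projectively, a cone over a space curve [3, 6]. By a theorem of Liu, reproved in [6], its degree would be at least 15. Complete lists of shears have been available for $n\le3$, and for $n=4$ in the homogeneous case [7].

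In this paper we show that the answer to problem 1.1 is yes. As in [2], we start from nilpotency of the derivative. We use it as a differential equation for the surfaces on which the direction of $H$ is constant. In the difficult case this equation forces the surfaces to be quadric cones, and Bézout's theorem then produces the invariant.

We also show that there are just three normal forms. De Bondt [6] gave one example of each kind, and our families are built on the pattern of these examples; what is new is that there are no others. The idea of intersecting two fibers, used in lemma 3.1, comes from [3, 6]. The orbits of a homogeneous shear form a congruence of lines of order one, and lemma 4.1 is a version of the classical fact that the focal points of such a congruence are base points. Congruences in $\mathbb P^4$ with nonreduced focal surface were described by De Poi [8], who classified them when the reduced surface is smooth. Local computations with nilpotent matrices similar to ours occur in the theory of developable varieties [9].

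## 2 Homogeneous Shears

The results of this section are known [3, 6, 7]. We include the short proofs. Throughout, $V=\mathbb C^n$, and $D_v$ is the derivative in the direction $v$.

**Lemma 2.1** *Let $H:V\to V$ be a polynomial map. The following are equivalent.*

i) *The inverse of $x+H$ is $x-H$.*

ii) *$H(x+tH(x))=H(x)$ for all $t$.*

iii) *$DH(x)H(x)=0$.*

*If they hold, then $DH(x)$ is nilpotent.*

**Proof:**

By i), $H$ is unchanged by $x+H$. The $k$-th iterate is therefore $x+kH$, so ii) holds for positive integers $t$, and hence for all $t$. Clearly ii) implies i) and iii). By iii), $H$ is constant on solutions of $\dot x=H(x)$. These solutions are then $x+tH(x)$, which gives ii).

Finally, $x+tH$ has the inverse $x-tH$, so $\det(I+tDH)$ is a unit in $\mathbb C[x,t]$. It equals 1 at $t=0$, and thus $DH$ is nilpotent. ∎

**Definition 2.1** *If $H$ satisfies lemma 2.1, we call both $H$ and $x+H$ a shear. It is homogeneous if its components are forms of one degree, and reduced if they have no common factor. An invariant is a polynomial $g$ with $g(x+tH)=g(x)$, or equivalently $Dg\cdot H=0$.*

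**Lemma 2.2** *Let $H\neq0$ be a shear.*

i) *$H=gH_0$, where $H_0$ is a reduced shear with the same invariants and $g$ is an invariant. Conversely, a shear multiplied by one of its invariants is a shear.*

ii) *If $p,q$ are coprime polynomials and $p/q$ is constant on orbits, then $p$ and $q$ are invariants.*

iii) *If $H$ is homogeneous, every homogeneous invariant of positive degree vanishes on the image of $H$.*

**Proof:**

For i), let $g$ be the greatest common divisor of the components. Replacing $t$ by $t/g$ in lemma 2.1 gives $g(x+tH_0)H_0(x+tH_0)=gH_0$. Degrees in $t$ add, so both factors are independent of $t$. The rest is clear.

For ii), the polynomials $p(x+tH)$ and $q(x+tH)$ are coprime, because $(x,t)\mapsto(x+tH,t)$ is an automorphism. Their ratio is $p/q$, and they equal $p,q$ at $t=0$, so they equal $p,q$.

For iii), take the highest power of $t$ in $g(x+tH)=g(x)$. ∎

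From now on $H$ is homogeneous and reduced. We write $L$ for the linear span of its image, so that the linear invariants are the linear forms vanishing on $L$. If $H$ is constant then $\dim L=1$. Otherwise $H$ defines a nonconstant rational map
$$\varphi:\mathbb P(V)\dashrightarrow\mathbb P(V).$$
Let $Y$ be the closure of its image, and let $Z=\{H=0\}\subset\mathbb P(V)$. The set $Z$ has codimension at least two, and it contains $Y$ by lemma 2.2. Thus
$$1\le\dim Y\le n-3. \tag{1}$$

The fibers of $\varphi$ may be reducible. Let $S$ be the normalization of $Y$ in the algebraic closure of $\mathbb C(Y)$ in $\mathbb C(\mathbb P(V))$. Then $\varphi$ lifts to a map $\psi:\mathbb P(V)\dashrightarrow S$ that is regular off $Z$ and has irreducible general fibers. We call the closures of these fibers *leaves*. The word "general" always means outside a proper algebraic subset, and $\hat X\subset V$ denotes the cone over $X\subset\mathbb P(V)$.

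Distinct leaves can meet only in $Z$. If $\Phi$ is a leaf and $\varphi(\Phi)=[u]$, then lemma 2.1 and continuity show that $\Phi$ is a cone with vertex $[u]$, and that
$$H(x+tu)=H(x)\qquad\text{for all }x\in\hat\Phi. \tag{2}$$

Suppose that $\rho$ is the composition of $\varphi$ with a dominant rational map from $Y$ to a curve. By the theorems of Lüroth and Bertini, $\rho$ factors through a ratio $p/q$ of coprime forms of one degree, such that $p-\lambda q$ is irreducible for general $\lambda$. We call this the *pencil of $\rho$*. The function $p/q$ is constant on leaves, so $p$ and $q$ are invariants. Since $D_vp$ and $D_vq$ have lower degree than $p-\lambda q$, for a constant vector $v$ and general $\lambda$ we have
$$D_vp=D_vq=0\ \text{ on }\{p=\lambda q\}\quad\Longrightarrow\quad D_vp\equiv D_vq\equiv0. \tag{3}$$

**Theorem 2.1 (Gordan and Noether)** *If $Y$ is a curve, then $\dim L\le n-2$, and $H(x+v)=H(x)$ for all $v\in L$.*

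**Proof:**

Let $p/q$ be the pencil of $\varphi$. On $\{p=\lambda q\}$ the vector $H$ is parallel to a fixed vector $u(\lambda)$. By (3), $p$ and $q$ are unchanged by translation along $u(\lambda)$, and hence along $L$. Since $p/q$ is not constant, $\dim V/L\ge2$. The components of $H$ are binary forms in $p,q$, because $H$ is reduced and $\varphi$ factors through $p/q$. ∎

## 3 Linear Invariants in $\mathbb C^5$

In this section $n=5$. In view of (1) and theorem 2.1, we assume that $Y$ is a surface. The leaves are then surfaces in $\mathbb P^4$, so any two of them meet.

**Lemma 3.1** *For a general leaf $\Phi$ with vertex $[u]$, the set $\Phi\cap Z$ is a nonempty union of lines through $[u]$, all contained in $Y$. The surface $Y$ is a plane, a smooth quadric in a hyperplane, or a cone over a curve.*

**Proof:**

By (2), $\Phi\cap Z$ is either the point $[u]$ or a union of lines through it. The first is impossible, since two general leaves meet in $Z$. Now $\dim Z\le2$, so $Y$ is a component of $Z$, and its general point lies on no other component. The lines therefore lie in $Y$.

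It follows that through two general points of $Y$ there pass lines of $Y$ that meet. It is classical that a surface with two lines through its general point is a plane or a smooth quadric. If there is only one such line, then the lines form a family whose members meet pairwise. They are then coplanar or concurrent. ∎

For the rest of the section suppose that $Y$ is not a plane. Near a general point of $S$ choose analytic coordinates $\sigma=(\sigma_1,\sigma_2)$, and let $[u(\sigma)]$ be the vertex of the leaf $\Phi_\sigma$. For $\xi\in\mathbb C^2$ write $\partial_\xi=\xi_1\partial_{\sigma_1}+\xi_2\partial_{\sigma_2}$. The tangent space of $\hat Y$ at $u$ is
$$T=\operatorname{span}\{u,\partial_{\sigma_1}u,\partial_{\sigma_2}u\}.$$
The tangent planes of a cone or of a quadric surface do not fill $\mathbb P^4$. Hence a general point $x\in\hat\Phi_\sigma$ is not in $T$.

**Lemma 3.2** *With this notation the following hold.*

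i) *$\hat\Phi_\sigma$ lies in a hyperplane $\Pi\supset T$, the kernel of a covector $\pi(\sigma)$ that is analytic in $\sigma$.*

ii) *At a general $x\in\hat\Phi_\sigma$, the equation $(\partial_\xi\pi)(x)=0$ determines $\xi\ne0$ up to a factor. The tangent space of $\hat\Phi_\sigma$ at $x$ is spanned by $x$, $u$ and $\partial_\xi u$.*

iii) *$\Phi_\sigma$ is a plane or a cone over a smooth conic. In the second case, if $Y$ is a cone with vertex $o$, then $\Phi_\sigma$ is smooth at $o$, with tangent plane $\mathbb P(T)$.*

**Proof:**

The statements do not depend on the scaling of $u$, so we normalize $\alpha(u)=1$ for a linear form $\alpha$. Put $U=H/\alpha(H)=u\circ\psi$ and $M=DU$. Then $Mx=MU=0$. Modulo $U$, the matrix $M$ is a multiple of $DH$, so $M$ is nilpotent by lemma 2.1. At a general point its image is the two dimensional space $T_0=T\cap\ker\alpha$, and its kernel is the three dimensional tangent space of the leaf cone.

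The restriction of $M$ to $T_0$ is nilpotent, so it kills some $e\neq0$. Since $x\notin T$,
$$\ker M=\operatorname{span}\{x,U,e\}\subset T+\mathbb Cx.$$
The projection of the leaf from $\mathbb P(T)$ thus has zero derivative, and is constant. This proves i).

We also see that $M|_{T_0}$ has rank one. Being nilpotent, it has image $\mathbb Ce$, so $e=Me'$ for some $e'\in T_0$. Differentiating $\pi(\psi(x))\,x=0$ in a direction $v$ gives
$$\pi(v)+(\partial_\xi\pi)(x)=0,\qquad \xi=D\psi(x)v .$$
Taking $v\notin\Pi$ shows that the linear form $\xi\mapsto(\partial_\xi\pi)(x)$ is not zero. Taking $v=e'$ gives a vector $\xi$ in its kernel with $\partial_\xi u=Me'=e$. This proves ii).

Now fix $\sigma$ and a general $x_0\in\hat\Phi_\sigma$. Write the points of $x_0+T$ as $x=x_0+\partial_wu+ru$, with $w\in\mathbb C^2$. Since $\pi$ annihilates $T$,
$$(\partial_\xi\pi)(x)=\eta(\xi)+\beta(\xi,w),\qquad \eta(\xi)=(\partial_\xi\pi)(x_0),\quad \beta(\xi,w)=-\pi(\partial_\xi\partial_wu).$$
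Notice that $\beta$ is symmetric and $\eta\ne0$. The leaf cone meets $x_0+T$ in a cylinder over a curve $w(\tau)$ through $0$. By ii), $\eta(w')+\beta(w',w)=0$, and integration yields
$$\eta(w)+\tfrac12\beta(w,w)=0. \tag{4}$$
Thus the leaf is the cone over a line or a smooth conic.

Suppose that the conic is smooth and $Y$ is a cone. Then $T$ is constant along the ruling of $Y$, so the direction of the ruling lies in the kernel of $\beta$. Hence (4) is a parabola, tangent to the line at infinity at the point given by the ruling. That line corresponds to $\mathbb P(T)$. So $\Phi_\sigma$ is smooth and tangent to $\mathbb P(T)$ at every point of the ruling except $[u]$, and in particular at $o$. ∎

**Lemma 3.3** *A general leaf is not a plane.*

**Proof:**

A plane leaf meets $\mathbb P(T)$ in a single line. Every line of $Y$ through $[u]$ lies in $\mathbb P(T)$, so by lemma 3.1 this line is $\Phi\cap Z$. There are two cases.

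- $Y$ is a smooth quadric. Since $S$ is irreducible, these lines all belong to the same ruling. Two general leaves are then disjoint, which is impossible.

- $Y$ is a cone with vertex $o=[v]$. Then every general leaf is a plane through $o$. Let $\rho$ be $\varphi$ followed by projection from $o$, and let $p/q$ be its pencil. This ratio is constant on leaves, so $D_vp=D_vq=0$ by lemma 2.2, applied to the constant shear $v$. On $\{p=\lambda q\}$ the vector $H$ is parallel, modulo $v$, to a fixed vector $c(\lambda)$. By (3), $p$ and $q$ are unchanged by translation along $c(\lambda)$. The vectors $v$ and $c(\lambda)$ span $L$, so $\dim L\le3$ as in theorem 2.1. But then $Y$ is a plane. ∎

**Theorem 3.1** *Every homogeneous shear of $\mathbb C^5$ has a nonzero linear invariant.*

**Proof:**

We may assume that $H$ is nonzero and reduced, and we must show that $L\ne V$. By theorem 2.1 and lemma 3.1, it remains to treat the case that $Y$ is not a plane, and is a cone with vertex $o$ over a curve $C\subset\mathbb P^3$.

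Let $\Phi$ and $\Phi'$ be two general leaves. By lemma 3.1 each meets $Z$ exactly in a ruling of $Y$, so $\Phi\cap\Phi'=\{o\}$. By lemmas 3.2 and 3.3 both have degree two, and both are smooth at $o$. Bézout's theorem says that their intersection multiplicity at $o$ is four. They are therefore not transversal, and their tangent planes $\mathbb P(T)$ and $\mathbb P(T')$ have a line in common.

Projecting from $o$, we conclude that any two general tangent lines of $C$ meet. The projection $C\dashrightarrow\mathbb P^1$ from one of them then has zero derivative, so it is constant. Hence $C$ lies in a plane, and $Y$ lies in a hyperplane. ∎

A linear relation over $\mathbb C$ among real polynomials gives one over $\mathbb R$, so theorem 3.1 also holds for shears of $\mathbb R^5$.

## 4 Normal Form in $\mathbb C^5$

We now determine all homogeneous shears. The three cases are distinguished by the variety $Y$: it lies in a plane, or it is a smooth quadric, or it is a cone.

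**Theorem 4.1** *Let $H\ne0$ be a homogeneous shear of $\mathbb C^5$. There are linear coordinates in which $H=gH_0$, where $g$ is an invariant form and $H_0$ is a reduced shear of one of three types. Any given nonzero linear invariant can be taken as $x_5$.*

i) *There are binary forms $\xi_1,\xi_2,\xi_3\in\mathbb C[x_4,x_5]$ of one degree, without common factor, such that*
$$H_0=(h_1,h_2,h_3,0,0),\qquad h_i\in\mathbb C[x_4,x_5,\ell],\qquad \sum\xi_ih_i=0,$$
*where $\ell=\xi_1x_1+\xi_2x_2+\xi_3x_3$.*

ii) *With $Q=x_1x_4-x_2x_3$,*
$$H_0=\big(a(bx_1-ax_2),\ b(bx_1-ax_2),\ a(bx_3-ax_4),\ b(bx_3-ax_4),\ 0\big).$$

iii) *With $Q=x_1x_3-x_2^2+x_4x_5$,*
$$H_0=\big(a^2x_5,\ abx_5,\ b^2x_5,\ -b^2x_1+2abx_2-a^2x_3,\ 0\big).$$

*In ii) and iii), $a=a(Q,x_5^2)$ and $b=b(Q,x_5^2)$ are coprime binary forms of the same positive degree. Conversely, all of these maps are shears.*

We prepare the proof with two lemmas. In both, $H$ is reduced, $x_5$ is an invariant, and $Y$ is a surface other than a plane. Thus $L=\{x_5=0\}$, and we can work in the invariant affine space $E=\{x_5=1\}$. The coordinates $\sigma$ range over a small polydisc of general points of $S$.

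**Lemma 4.1** *Suppose that $\hat\Phi_\sigma\cap E=\{x:F(x,\sigma)=0\}$, where $F=(F_1,F_2)$ is analytic and $D_xF$ has rank two on this set. Then $\det D_\sigma F$ has no zeros on $\hat\Phi_\sigma\cap E$.*

**Proof:**

By lemma 3.1, $\Phi_\sigma\cap Z\subset Y\subset\{x_5=0\}$. Hence $\psi$ is regular near every point of $\hat\Phi_\sigma\cap E$, and there $F(x,\psi(x))=0$. Differentiation gives $D_xF=-D_\sigma F\,D\psi$, so $D_\sigma F$ is invertible. ∎

**Lemma 4.2** *Let $\rho$ be $\varphi$ followed by the map from $Y$ to the curve of lines of one ruling. Let $\sigma_1=s$ be a local coordinate on this curve. Suppose that the leaves with a given $s$ lie on an irreducible quadric $\{Q_s=0\}\subset E$. Assume that $Q_s$ is analytic in $s$, and that one of its coefficients is a nonzero constant. Then*
$$Q_s=Q_{s_0}+w(s)R$$
*for a fixed polynomial $R\ne0$ and a nonconstant function $w$. If $R$ is constant, then $\rho|_E$ is a rational function of $Q_{s_0}$.*

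**Proof:**

Let $p/q$ be the pencil of $\rho$. The leaves with a given $s$ sweep out a piece of a hypersurface. This piece lies both on the quadric and on an irreducible member $\{p=\lambda q\}$, so the two coincide. Thus every $Q_s$ lies in the span of $p|_E$ and $q|_E$, and the constant coefficient confines them to an affine line in this span. They are not all equal, because the leaves fill an open set. If $R$ is constant, the span is that of $Q_{s_0}$ and $1$. ∎

**Proof of theorem 4.1:**

We begin with the converse. In i), $\ell$ is an invariant. In ii), the polynomials $Q$, $bx_1-ax_2$ and $bx_3-ax_4$ are invariants. In iii), so are $Q$ and $b^2x_1-2abx_2+a^2x_3$. In each case the components of $H_0$ are therefore invariants, and $H_0$ is a shear.

Moreover, the maps ii) and iii) are reduced. Indeed, $a=b=0$ only where $Q=x_5=0$. The other zeros of ii) lie in $\{Q=0\}$, where $a:b$ is fixed, and they satisfy two independent linear equations. The other zeros of iii) lie in $\{x_5=0\}$, and the last nonzero component does not vanish identically there. So the zero sets have codimension at least two.

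By lemma 2.2 we may now assume that $H$ is reduced. It then suffices in cases ii) and iii) to find the direction of $H$.

**$H$ is constant or $Y$ is a curve.** By theorem 2.1, $\dim L\le3$ and $H$ is unchanged by translation along $L$. If $\dim L\le2$, we obtain i) with $\ell=x_3$. If $\dim L=3$, then $H=(h_1,h_2,h_3,0,0)$ with $h_i\in\mathbb C[x_4,x_5]$. We obtain i) by taking any homogeneous relation $\sum\xi_ih_i=0$ without common factor.

**$Y$ is a plane.** Choose coordinates with $H=(h_1,h_2,h_3,0,0)$. For general $\lambda$, the restriction of $H$ to $\{x_4=\lambda x_5\}$ is a homogeneous shear of $\mathbb C^4$. Its direction is not constant, since $\dim Y=2$. By (1) and theorem 2.1, its image spans a two dimensional space $L_\lambda$, and its direction is unchanged by translation along $L_\lambda$.

The space $L_\lambda$ depends rationally on $\lambda$. It is therefore the kernel in $L$ of a form $\ell$ as in i), and $\sum\xi_ih_i=0$. The derivations $\delta=\xi_i\partial_j-\xi_j\partial_i$, $1\le i,j\le3$, kill the ratios of the components of $H$. Since $H$ is reduced, $\delta H$ is a polynomial multiple of $H$. But $\delta$ lowers the degree in $x_1,x_2,x_3$, so $\delta H=0$. Thus $h_i\in\mathbb C(x_4,x_5)[\ell]$. Applying Gauss's lemma to each homogeneous part in $x_1,x_2,x_3$ gives $h_i\in\mathbb C[x_4,x_5,\ell]$.

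**$Y$ is a smooth quadric.** Take $Y=\{x_1x_4-x_2x_3=x_5=0\}$, with $\sigma=(s,t)$ and $u=(st,-t,-s,1,0)$. On $E$, the hyperplane $\Pi$ of lemma 3.2 has an equation
$$f=x_1+sx_2+tx_3+stx_4-c(s,t)=0 .$$
Subscripts $s,t$ denote derivatives with $x$ fixed. The affine functions $f_s$ and $f_t$ are constant along $u$, and their derivatives along $\partial_\xi u$ are $-\xi_2$ and $-\xi_1$. In lemma 3.2 ii) we have $f_s\xi_1+f_t\xi_2=0$, so the product $f_sf_t$ is constant on a leaf. The leaf is therefore
$$F_1=f=0,\qquad F_2=f_sf_t-\kappa(s,t)=0,$$
and $\kappa\ne0$ by lemma 3.3. On the leaf, $\tau=f_s$ takes every nonzero value, and
$$\det D_\sigma F=-c_{tt}\,\tau^2-\kappa_t\,\tau+\kappa\kappa_s\,\tau^{-1}+\kappa^2c_{ss}\,\tau^{-2}.$$
By lemma 4.1 this Laurent polynomial has no zeros in $\mathbb C^*$, so it is a monomial. After shrinking the polydisc, and exchanging $x_2$ with $x_3$ if necessary, we have $c_{tt}\equiv\kappa_t\equiv0$. Thus $\kappa=\kappa(s)$ and
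$$f=f_0+tf_1,\qquad f_0=x_1+sx_2-c_0(s),\quad f_1=x_3+sx_4-c_1(s).$$

Let primes denote derivatives in $s$. Eliminating $t$, we find that the leaves with a given $s$ lie on the quadric
$$Q_s=f_0f_1'-f_0'f_1+\kappa(s)=0 .$$
Its quadratic part is $x_1x_4-x_2x_3$, so lemma 4.2 applies. We have
$$w'R=Q_s'=c_0''f_1-c_1''f_0+\kappa' .$$
The linear part of $R$ thus lies in the span of $x_1+sx_2$ and $x_3+sx_4$ for more than one $s$. Two such spans meet only in zero. Hence $R$ is constant and $c_0''=c_1''=0$.

Adding multiples of $x_5$ to $x_1,\dots,x_4$, we may assume that $c=0$. Then $Q_s=Q+\kappa(s)$, and $s$ is a rational function of $Q/x_5^2$ by lemma 4.2. Write $s=-a/b$; it is not constant because $\dim Y=2$. Since $t=-f_0/f_1$, the vector $u$ is parallel to $(-sf_0,f_0,-sf_1,f_1,0)$. This is ii).

**$Y$ is a cone other than a plane.** Write the points of $E$ as $(\bar x,y)\in\mathbb C^3\times\mathbb C$, with the vertex of $Y$ in the direction of the $y$ axis. Then $Y$ is a cone over a plane curve $C$ that is not a line.

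Parametrize the tangent lines of $C$ by covectors $\omega(s)$. At a general point $\omega,\omega',\omega''$ are independent, and we scale $\omega$ so that their determinant is constant. Then
$$\omega'''=I(s)\omega'+J(s)\omega .$$
The point of tangency $c(s)$ is determined by $\omega c=\omega'c=0$ and $\omega''c=1$. Differentiating these relations gives
$$\omega c'=0,\qquad\omega'c'=-1,\qquad\omega''c'=0 .$$

Take $\sigma=(s,\mu)$ and $u=(c(s),\mu)$, and put $\theta=\omega(s)\bar x$. The hyperplane $\Pi$ has an equation $\theta=\gamma(s,\mu)$. The affine functions $\theta'$ and $y-\mu\theta''$ are constant along $u$, and their derivatives along $\partial_\xi u$ are $-\xi_1$ and $\xi_2$. In lemma 3.2 ii) we have $(\theta'-\gamma_s)\xi_1=\gamma_\mu\xi_2$. Hence
$$\gamma_\mu\,(y-\mu\theta'')+\tfrac12(\theta'-\gamma_s)^2$$
is constant on a leaf, and $\gamma_\mu\neq0$ by lemma 3.3.

We may therefore use $(s,\gamma)$ as coordinates on $S$, with $\mu=\mu(s,\gamma)$. The leaf becomes
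$$F_1=\theta-\gamma=0,\qquad F_2=\mu\theta''-\tfrac12\mu_\gamma\theta'^2-\mu_s\theta'+\kappa(s,\gamma)-y=0 .$$
In these coordinates
$$\begin{aligned}
\det D_\sigma F&=\partial_sF_2+\theta'\,\partial_\gamma F_2\\
&=-\tfrac12\mu_{\gamma\gamma}\theta'^3-\tfrac32\mu_{s\gamma}\theta'^2+(\kappa_\gamma+I\mu-\mu_{ss})\theta'+J\mu\theta+\kappa_s .
\end{aligned}\tag{5}$$
On the leaf, $\theta=\gamma$ is fixed while $\theta'$ takes every complex value. By lemma 4.1, the coefficients of the positive powers of $\theta'$ must vanish. Therefore
$$\mu=k\gamma+\nu(s),\qquad \kappa=-\tfrac12kI\gamma^2+(\nu''-I\nu)\gamma+r(s),$$
with a constant $k\ne0$.

Substituting $\gamma=\theta$ in $F_2$, we find that the leaves with a given $s$ lie on the irreducible quadric
$$Q_s=k\left(\theta\theta''-\tfrac12\theta'^2-\tfrac12I\theta^2\right)+\nu\theta''-\nu'\theta'+(\nu''-I\nu)\theta+r-y=0 .$$
By the chain rule and (5), $Q_s'$ is the value of $J\mu\theta+\kappa_s$ at $\gamma=\theta$. It is thus a polynomial in the single linear form $\omega(s)\bar x$. By lemma 4.2 it also equals $w'(s)R$. Since $\omega(s)$ changes direction with $s$, the polynomial $R$ must be constant.

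In particular, the quadratic part of $Q_s$ is independent of $s$. It is a nondegenerate form in $\bar x$ that vanishes at $c(s)$, so $C$ is a conic. Choose $x_1,x_2,x_3$ so that this form is $x_1x_3-x_2^2$, and take the remaining terms of $Q_{s_0}$ as $x_4$. Then $Q_{s_0}$ homogenizes to $Q=x_1x_3-x_2^2+x_4x_5$.

By lemma 4.2, the first three components of $H$ are proportional to $(a^2,ab,b^2)$, where $a/b$ is a nonconstant rational function of $Q/x_5^2$. Finally, $Q$ is an invariant, and the equation $DQ\cdot H=0$ determines the fourth component. This is iii). ∎

## 5 Dynamics

In this section we drop homogeneity. If $G$ is a shear of $\mathbb C^4$ of degree $d$, then $x_5^d\,(G(x/x_5),0)$ is a homogeneous shear of $\mathbb C^5$ with the invariant $x_5$. A linear change of coordinates that keeps $x_5$ restricts to an affine change on $\{x_5=1\}$. Theorem 4.1 therefore gives the following.

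**Corollary 5.1** *Every nonzero shear of $\mathbb C^4$ is affinely conjugate to one obtained by setting $x_5=1$ in theorem 4.1. It has no nonzero linear invariant precisely in cases ii) and iii).*

Nonlinear changes of coordinates remove the difference between the three cases. Recall that an automorphism is *tame* if it is a composition of affine and triangular maps. It is *stably tame* if it becomes tame when extra variables are added and left fixed. We use a theorem of Smith [10]: if $\delta$ is a triangular derivation of a polynomial ring and $\delta g=0$, then $\exp(g\delta)$ is stably tame.

**Theorem 5.1** *Every nonzero shear of $\mathbb C^4$ is conjugate, by a stably tame automorphism, to*
$$x\mapsto x+g(x_3,\,x_4,\,P_2x_1-P_1x_2)\,(P_1,P_2,0,0),$$
*where $P_1,P_2\in\mathbb C[x_3,x_4]$ are coprime. In particular, it is stably tame, and its invariants form a polynomial ring in three variables.*

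**Proof:**

Over a polynomial ring in one variable, a vector without common factor is a row or column of a product of elementary matrices. We apply this to each case of corollary 5.1.

- In case i), complete $(\xi_1,\xi_2,\xi_3)$ to such a matrix over $\mathbb C[x_4]$. This gives a tame change of coordinates that makes $\ell$ the third coordinate. Then $H_0$ becomes $(P_1,P_2,0,0)$.

- In case ii), regard $x$ as a matrix $X$ with columns $(x_1,x_2)$ and $(x_3,x_4)$, so that $Q=\det X$. Choose $\Gamma\in\mathrm{SL}_2(\mathbb C[Q])$ with second row $(-b,a)$. The automorphism $X\mapsto\Gamma(\det X)X$ takes $H_0$ to $-(x_2,0,x_4,0)$, which has the required form after the coordinates are reordered. Each elementary factor of $\Gamma$ gives an automorphism that preserves $\det X$ and is stably tame by Smith's theorem.

- In case iii), use $(x_1,x_2,x_3,Q)$ as coordinates. Then $H_0=(a^2,ab,b^2,0)$, and elementary matrices over $\mathbb C[Q]$ take this to $(1,0,0,0)$.

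By Gauss's lemma, the kernel of $\delta=P_1\partial_1+P_2\partial_2$ is $\mathbb C[x_3,x_4,P_2x_1-P_1x_2]$. The shear is $\exp(g\delta)$ with $g$ in this kernel, so Smith's theorem applies once more. ∎

## 6 Conclusions

We have shown that homogeneous shears of $\mathbb C^5$ always have a linear invariant. Together with [3] and [5], this completes the dependence problem for homogeneous shears: the answer is yes exactly when $n\le5$.

We have also found the normal forms. A nonzero homogeneous shear of $\mathbb C^5$ either has two independent linear invariants, or it preserves a quadratic form of rank four or five and belongs to one of two explicit families. Setting the linear invariant equal to one gives all shears of $\mathbb C^4$.

Several questions remain. Theorem 2.1 holds in every dimension, and one may ask whether there is always a linear invariant when $Y$ is a surface. Our argument needs $n=5$, where two general leaves meet in finitely many points. It would also be interesting to classify the inhomogeneous shears of $\mathbb C^5$, and to decide whether shears are stably tame in every dimension.
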